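\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rems}{Remarks}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\e}{\mathrm e}
\newcommand{\im}{\mathrm i}
\newcommand{\di}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The validity of the complex Langevin method]{The domain of validity of the complex Langevin method for lattice scalar fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

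\begin{abstract}
The complex Langevin method of Parisi and Klauder attempts to compute averages against a complex weight $\e^{-S}$ by running a diffusion in $\C^N$. For scalar lattice field theories with polynomial action, we show that it has an exact equilibrium if and only if a deterministic control system for the imaginary part of the field has a bounded invariant set. As a consequence, the drift criterion used in simulations is necessary and sufficient. For the ferromagnetic $\phi^4$ model with non-real mass parameter $\sigma$, the method is exact precisely when $|\arg\sigma|\le\pi/3$. For the relativistic Bose gas at any non-zero chemical potential, every equilibrium has an infinite fourth moment.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a question that goes back to the invention of the complex Langevin method by Parisi \cite{Parisi} and Klauder \cite{Klauder} in 1983. The hoped-for validity of the method is known as the Parisi--Klauder conjecture \cite{DN}. In our notation the question is this:
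\begin{quotation}
Let $S$ be a polynomial on $\C^N$, let $B$ be $\sqrt2$ times a standard Brownian motion in $\R^N$, and let $Z_t=X_t+\im Y_t$ solve
\begin{equation}\label{eq:CL}
Z_t \ = \ z-\int_0^t\nabla S(Z_s)\,\di s+B_t .
\end{equation}
For which $S$ does this process reproduce, at large times, the averages
\[
\av f=\frac1{\cZ}\int_{\R^N}f\,\e^{-S}\di x,\qquad \cZ=\int_{\R^N}\e^{-S}\di x,
\]
of all polynomials $f$?
\end{quotation}

We answer it for the actions of scalar lattice field theory. Let $\Lambda$ be a finite set of sites and $N=n|\Lambda|$. Write $z=(z_j)_{j\in\Lambda}$ with $z_j\in\C^n$, and put $q_j=z_j\cdot z_j$. Here the dot product is bilinear, while $|\cdot|$ denotes the Hermitian norm. Throughout, $p\ge2$ is an even integer and
\begin{equation}\label{eq:action}
S(z) \ = \ \sum_{j\in\Lambda}\Bigl(\frac{\lambda_j}{p+2}\,q_j^{(p+2)/2}+U_j(z_j)\Bigr)+I(z),\qquad \Re\lambda_j>0,
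\end{equation}
where $U_j$ and $I$ are arbitrary complex polynomials with $\deg U_j\le p+1$ and $\deg I\le p$. For $p=2$ this includes the $O(n)$ quartic theories with any complex quadratic part.

Equation \eqref{eq:CL} is solved path by path, up to a possible explosion time. An \emph{equilibrium} is a probability measure $\nu$ on $\C^N$ such that the process started from $\nu$ almost surely does not explode and has law $\nu$ at all times. We call it \emph{exact} if $\cZ\ne0$ and every polynomial $f$ is $\nu$-integrable, with $\int f\,\di\nu=\av f$.

The answer is in terms of the ordinary differential equation
\begin{equation}\label{eq:control}
\dot y \ = \ -\Im\nabla S\bigl(\xi(t)+\im y\bigr),\qquad y\in\R^N,
\end{equation}
in which $\xi$ is an arbitrary piecewise continuous $\R^N$-valued control. Say that $y'$ is \emph{reachable} from $y$ if some solution runs from $y$ to $y'$ in finite time. Let
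\[
K=\{y:\text{the set of points reachable from $y$ is bounded}\},\qquad \cT=\R^N+\im K .
\]
We will see that $K$ is compact. It is the largest bounded invariant set of \eqref{eq:control}. We also need the Fokker--Planck Hamiltonian on $L^2(\R^N)$,
\begin{equation}\label{eq:H}
H=-\Delta+V,\qquad V=\tfrac14\nabla S\cdot\nabla S-\tfrac12\Delta S .
\end{equation}
When $K\neq\emptyset$, this turns out to be an m-sectorial operator with compact resolvent.

\begin{thm}\label{thm:main}
Let $S$ be of the form \eqref{eq:action}.

\textup{(a)} Suppose $K\ne\emptyset$. Then $\cZ\neq0$ and an exact equilibrium exists. Zero is an algebraically simple eigenvalue of $H$, and all other eigenvalues have positive real part. There is $\gamma>0$ such that, for every starting point $z\in\cT$ and every polynomial $f$, the process does not explode and
\[
\E_zf(Z_t)=\av f+O(\e^{-\gamma t}),\qquad \frac1t\int_0^tf(Z_s)\,\di s\to\av f\quad\text{almost surely}.
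\]

\textup{(b)} Suppose $K=\emptyset$. Then no equilibrium is exact: each equilibrium $\nu$ has $\int|q_j|^p\,\di\nu=\infty$ for some $j$. From any starting point, almost surely, at least one of the following occurs:
\begin{itemize}
\item the process explodes;
\item the fraction of time it spends in each compact set tends to zero;
\item $\limsup_{t\to\infty}\bigl|\frac1t\int_0^tq_j(Z_s)^p\,\di s\bigr|=\infty$ for some $j$.
\end{itemize}
\end{thm}

\begin{rems}
1) The order of the divergent moment does not depend on the number of sites. For quartic theories the observable that fails is the interaction $q_j^2$ itself. 2) Part (b) concerns exactness. It says nothing about the size of the error in observables of lower degree, and the excursions responsible for it may be too rare to appear in a simulation. 3) We do not treat complex noise, kernels, gauge fields or time discretization.
\end{rems}

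In practice a run is judged after the fact, commonly by the criterion of Nagata, Nishimura and Shimasaki \cite{NNS}: it is accepted if the distribution of the drift $|\nabla S|$ has exponential tails. This test is justified by the next result, which also shows that a finite second moment is enough.

\begin{thm}\label{thm:drift}
Let $S$ be of the form \eqref{eq:action}. For an equilibrium $\nu$ the following are equivalent:
\begin{enumerate}
\item $\nu$ is exact;
\item $\int|\nabla S|^{2p/(p+1)}\,\di\nu<\infty$;
\item $\int\e^{|\nabla S|}\,\di\nu<\infty$;
\item $\nu(\cT)=1$.
\end{enumerate}
\end{thm}

For ferromagnets the condition $K\ne\emptyset$ is explicit, and the relaxation rate can be bounded independently of the volume. Take $n=1$ and
\begin{equation}\label{eq:ferro}
S(z)=\frac12\sum_{\{j,k\}}J_{jk}(z_j-z_k)^2+\sum_jP(z_j),\qquad J_{jk}=J_{kj}\ge0,
\end{equation}
where $P$ is a polynomial of degree $p+2$ whose leading coefficient has positive real part. A single site is allowed.

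\begin{thm}\label{thm:ferro}
For the action \eqref{eq:ferro}, $K\neq\emptyset$ if and only if there are real numbers $y_\pm$ with
\begin{equation}\label{eq:strip}
\Im P'(x+\im y_-)\ \le\ 0\ \le\ \Im P'(x+\im y_+)\qquad\text{for all }x\in\R .
\end{equation}
In that case $y_-\le y_+$ and $[y_-,y_+]^\Lambda\subset K$.

Suppose further that $y_-<y_+$ and that $\pm\Im P'(x+\im y_\pm)\ge\gamma_0(y_+-y_-)/2$ for all $x$, with $\gamma_0>0$. Then all non-zero eigenvalues of $H$ have real part at least $\gamma_0$. Moreover, two solutions driven by the same noise, and started at points $z,z'$ all of whose coordinates have imaginary part $(y_++y_-)/2$, satisfy
\begin{equation}\label{eq:contract}
\|Z_t-Z'_t\|_\infty\le\e^{-\gamma_0t}\|z-z'\|_\infty .
\end{equation}
\end{thm}

The standard test cases of the method can now be decided.

\begin{cor}\label{cor:examples}
\textup{(i)} In \eqref{eq:ferro}, let $P=\frac\sigma2z^2+\frac\lambda4z^4$. Then $K\ne\emptyset$ if and only if $\lambda$ is real and either $\sigma$ is real or $|\arg\sigma|\le\pi/3$. In that case $0\in K$, and the non-zero eigenvalues of $H$ have real part at least $\Re\sigma-|\Im\sigma|/\sqrt3$.

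\textup{(ii)} In \eqref{eq:ferro}, let $P=\frac{m^2}2z^2+\frac\lambda4z^4+\im hz$ with $m,\lambda>0$ and $h\in\R$. Then $K\ne\emptyset$ if and only if $27\lambda h^2\le4m^6$.

\textup{(iii)} In \eqref{eq:action}, suppose that $I$ is quadratic and couples two different sites with a non-real coefficient. Then $K=\emptyset$.
\end{cor}

\begin{rems}
1) Part (iii) covers the relativistic Bose gas \cite{Aarts} on a periodic lattice with at least three time slices. There $n=p=2$, and neighbors $j,k$ in the time direction are coupled by $\pm\im\sinh\mu\,(z_{j,1}z_{k,2}-z_{j,2}z_{k,1})$. Thus, despite its good numerical performance, the method is not exact for this model at any real chemical potential $\mu\ne0$. 2) Part (i) shows that real noise does not rescue the Wick rotated weight $\exp(-\e^{\im\theta}z^4)$, $0<\theta<\pi/2$, studied in \cite{DN}. 3) For $m^2=0.1$ and $\lambda=1$, the threshold in (ii) is $|h|\approx0.012$. The simulations of \cite{SSS} show no visible defect up to $|h|=0.25$, which illustrates how hard the failure can be to observe.
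\end{rems}

The interest of the method comes from the sign problem. At finite density or in real time, $\e^{-S}$ is complex, and the cost of reweighting a positive measure typically grows exponentially with the volume. The process \eqref{eq:CL} needs no reweighting, but it is known to give wrong answers for some actions. See \cite{AS,Mandl} for recent reviews.

Earlier justifications are conditional. Klauder and Petersen \cite{KP} drew attention to the spectrum of $H$. Gausterer and Lee \cite{GL} derived correctness from hypotheses on the characteristic function of the process. Aarts, Seiler and Stamatescu \cite{ASS} gave the standard formal argument and traced its failure to boundary terms, and the argument of \cite{NNS} refines theirs by an expansion in the Langevin time. Seiler, Sexty and Stamatescu \cite{SSS} argued that a weighted moment bound on the process excludes both boundary terms and growing modes. They asked whether it guarantees correctness, a remaining obstacle being a possible degeneracy of the eigenvalue zero. For the actions \eqref{eq:action} it does, by Theorem \ref{thm:main}(a) and Lemma \ref{lem:exc} below. Mandl, Seiler and Sexty \cite{MSS} characterized the correct measures by infinitely many Schwinger--Dyson equations and bounds. That is a condition on the output of the method, and does not say for which $S$ it is met.

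Two works are closest to our approach. For the one-site quartic model, Aarts, Giudice and Seiler \cite{AGS} discovered that the process is confined to a strip when $3(\Re\sigma)^2>(\Im\sigma)^2$ and $\Re\sigma>0$, and found numerically that it is then correct; see also \cite{CDK}. Herzog and Mattingly \cite{HM} proved that a polynomial flow in $\C$ with isotropic noise has an equilibrium with power law tails, with the same critical moment $2p$ as above. We know of no earlier necessary and sufficient condition on $S$.

It may help to recall the formal argument. On holomorphic functions the generator of \eqref{eq:CL} acts as
\[
L=\Delta-\nabla S\cdot\nabla=-\e^{S/2}H\e^{-S/2},
\]
and $H\e^{-S/2}=0$. One therefore expects that $\E_zf(Z_t)=\e^{tL}f(z)$, and that this tends to $\av f$. Both expectations need proof. The process leaves $\R^N$, and off $\R^N$ there is no obvious bound on $\e^{tL}f$. Also $H$ is not self-adjoint, and its numerical range generally enters the left half plane. Our approach is to move the operator into the complex domain, where its spectrum is unchanged and where positivity is supplied by the equilibrium of the process.

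As for failure, consider $\dot z=-\lambda z^3$. The variable $w=z^{-2}$ moves along a straight line at constant speed. A line that misses the origin by $\delta$ contributes about $1/\delta$ to $\int|z|^4\di t$. If the noise spreads $\delta$ evenly, the mean of this integral diverges logarithmically. In the plane this is the mechanism behind \cite{HM}. To use it on a lattice we must cope with noise that acts in only half of the directions, and with the feedback of the other sites.

The proof has four steps.
\begin{enumerate}
\item We relate \eqref{eq:control} to the process.
\item If $K\ne\emptyset$, we use complex translations to prove the formal identity on $\cT$ and to locate the spectrum of $H$.
\item From any point outside $\cT$, we construct excursions of size $r$ that have probability at least $c/r$.
\item We analyze \eqref{eq:control} in the examples.
\end{enumerate}

\section{Proof}

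Unless otherwise indicated, $C$ and $c$ are positive constants depending only on $S$. We write $\theta_j=\arg\lambda_j\in(-\pi/2,\pi/2)$ and
\begin{equation}\label{eq:angles}
\alpha_j=\frac{\pi-\theta_j}{p},\qquad \beta_j=\frac{\pi/2-\theta_j}{p+1}.
\end{equation}
Both angles lie in $(0,\pi)$, and $\lambda_j\e^{\im p\alpha_j}=-|\lambda_j|$. The gradient of $S$ with respect to $z_j$ is
\begin{equation}\label{eq:grad}
\nabla_jS=\lambda_jq_j^{p/2}z_j+\nabla U_j(z_j)+\nabla_jI(z).
\end{equation}

\subsection{The control system}

\begin{lem}\label{lem:run}
The set $K$ is compact and invariant under \eqref{eq:control}. If $y\notin K$, then there are a site $j$ and a sequence of points reachable from $y$ along which $|y_j|\to\infty$ and $|y_k|/|y_j|\to0$ for all $k\ne j$.
\end{lem}

\begin{proof}
Suppose first that $|y|$ is large, and choose $j$ with $|y_j|$ maximal. Use the feedback control $\xi_j=y_j\cot\alpha_j$, and $\xi_k=y_k\cot\beta_k$ for $k\ne j$. Then $z_j$ is a real vector times $\e^{\im\alpha_j}$, and $z_k$ is a real vector times $\e^{\im\beta_k}$. By \eqref{eq:angles}, the leading term of \eqref{eq:grad} contributes a positive multiple of $|y_j|^py_j$ to $\dot y_j$, and a negative multiple of $|y_k|^py_k$ to $\dot y_k$. Put $\varrho=|y_j|$. As long as $\varrho$ is large and $|y_k|\le\varrho$ for all $k$, we obtain
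\[
\dot\varrho\ge c\varrho^{p+1},\qquad \tfrac{\di}{\di t}|y_k|\le C\varrho^p<\dot\varrho\quad(k\neq j).
\]
So these conditions persist, $\varrho\to\infty$, and $|y_k|=O(\log\varrho)$. This gives the required sequence whenever $|y|>R_*$, for some constant $R_*$.

Controls can be concatenated. Hence $y\notin K$ if and only if some point of norm greater than $R_*$ is reachable from $y$, and the sequence exists for every such $y$. This condition on $y$ is open, so $K$ is compact. Its invariance is clear from the definition.
\end{proof}

The next lemma is an elementary case of the Stroock--Varadhan support theorem.

\begin{lem}\label{lem:support}
Suppose that $\Im z_1$ is reachable from $\Im z_0$ in time $t>0$, and let $O$ be a neighborhood of $z_1$. Then there is a closed ball $D$ centered at $z_0$ with $\inf_{z\in D}\Prob_z(Z_t\in O)>0$.
\end{lem}

\begin{proof}
Approximate the control, boundedly and in $L^1$, by a continuous one with $\xi(0)=\Re z_0$ and $\xi(t)=\Re z_1$. By Gronwall's inequality the path $\xi+\im y$ then ends in the interior of $O$. It solves \eqref{eq:CL} with $B$ replaced by the continuous real path
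\[
b(s)=\xi(s)-\xi(0)+\int_0^s\Re\nabla S(\xi+\im y).
\]
Solutions of \eqref{eq:CL} depend continuously on the starting point and, in the uniform norm, on the driving path. Every uniform neighborhood of $b$ has positive Wiener measure.
\end{proof}

\subsection{Analysis inside the tube}

In this subsection we assume $K\neq\emptyset$. If $y\in K$ maximizes a coordinate $y_\ell$ over $K$, then invariance under constant controls gives
\begin{equation}\label{eq:edge}
\Im\partial_\ell S(x+\im y)\ge0\qquad\text{for all }x\in\R^N .
\end{equation}
Let $x$ run along the $\ell$-th axis. The left side is then a polynomial whose coefficient in the odd degree $p+1$ is $\Im\lambda_j$, where $j$ is the site of $\ell$. Therefore all the $\lambda_j$ are real. Set
\[
Q(x)=\sum_j\frac{\lambda_j}{p+2}|x_j|^{p+2},\qquad W(x+\im y)=\e^{3Q(x)/4}.
\]
Then $|\nabla Q(x)|\ge c|x|^{p+1}$, and for $y$ in a bounded set
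\begin{equation}\label{eq:SQ}
S(x+\im y)=Q(x)+O(1+|x|^{p+1}),\quad \nabla S(x+\im y)=\nabla Q(x)+O(1+|x|^p).
\end{equation}

\begin{lem}\label{lem:tube}
For every continuous driving path, a solution of \eqref{eq:CL} started at $z\in\cT$ exists for all time and stays in $\cT$. For stopping times $\tau\le t$,
\begin{equation}\label{eq:lyap}
\E_zW(Z_t)\le\e^{-t}W(z)+C,\qquad \E_zW(Z_\tau)\le W(z)+Ct .
\end{equation}
There is an equilibrium carried by $\cT$, and every such equilibrium has $\int W\di\nu<\infty$.
\end{lem}

\begin{proof}
The imaginary part $Y_t$ solves \eqref{eq:control} with $\xi=X$, so it stays in $K$. By \eqref{eq:SQ}, the derivative of $|X_t-B_t|^2$ is bounded above on bounded time intervals, which excludes explosion. On $\cT$, the generator of the process maps $W$ to
\[
W\cdot\bigl(-\tfrac3{16}|\nabla Q|^2+O(1+|x|^{2p+1})\bigr)\le C-W .
\]
This gives \eqref{eq:lyap}. The process on $\cT$ is Feller and its laws are tight, so the Krylov--Bogolyubov argument yields an equilibrium. For any equilibrium on $\cT$ and any $M$, we have $\int\min(W,M)\,\di\nu\le\int\min(\e^{-t}W+C,M)\,\di\nu$. Let $t\to\infty$ and then $M\to\infty$.
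\end{proof}

We now deform $H$ in the manner of Aguilar and Combes \cite{AC} and Combes and Thomas \cite{CT}. Schenker \cite{Schenker} used such a deformation, by dilations, to bound from below the real parts of the eigenvalues of a non-self-adjoint Schr\"odinger operator. Our proof of isospectrality follows his, with translations in place of dilations.

For $a\in\C^N$ let $H_a=-\Delta+V(\cdot+a)$. For $|a|\le r$,
\[
V(x+a)=\tfrac14|\nabla Q(x)|^2+O_r(1+|x|^{2p+1}).
\]
Thus $H_a$ is defined by a closed sectorial form on $\{\psi\in H^1:|x|^{p+1}\psi\in L^2\}$. It has compact resolvent, and its numerical range lies in a sector
\begin{equation}\label{eq:sector}
|\Im\omega|\le\Re\omega+C_r .
\end{equation}
The form is a polynomial in $a$, so $H_a$ is a holomorphic family of type (B) \cite[\S VII.4]{Kato}.

Write $\psi_a=\psi(\cdot+a)$. Let $\cA$ be the dense subspace of those $\psi\in L^2(\R^N)$ for which $a\mapsto\psi_a$ extends from $\R^N$ to an entire $L^2$-valued function. By the Paley--Wiener theorem, these are exactly the entire functions whose complex translates are bounded in $L^2$, locally uniformly in $a$. In particular $f\e^{-S/2}\in\cA$ for every polynomial $f$. If $\psi\in\cA$ and $g=\e^{S/2}\psi$, then the mean value property, Cauchy's estimates and \eqref{eq:SQ} give
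\begin{equation}\label{eq:growth}
|g(x+\im y)|+|\nabla g(x+\im y)|\le C_r\,\e^{2Q(x)/3}\sup_{|a|\le r+1}\|\psi_a\|,\qquad|y|\le r .
\end{equation}

\begin{lem}\label{lem:rep}
The spectrum of $H_a$ is independent of $a$. The space $\cA$ is invariant under $\e^{-tH}$ and contains all generalized eigenfunctions of $H$. For $\psi\in\cA$, $g=\e^{S/2}\psi$ and $z\in\cT$,
\begin{equation}\label{eq:rep}
\E_z\,g(Z_t)=\e^{S(z)/2}(\e^{-tH}\psi)(z).
\end{equation}
\end{lem}

\begin{proof}
Fix $b\in\R^N$ and $\omega\in\C$. By the analytic Fredholm alternative \cite[\S VII.1]{Kato}, the set of $s\in\C$ for which $\omega$ is an eigenvalue of $H_{sb}$ is either discrete or all of $\C$. A real shift of $a$ replaces $H_a$ by a unitarily equivalent operator, so this set is invariant under real translations. It is therefore empty or all of $\C$, and the first claim follows.

The operator $\e^{-tH_a}$, and the Riesz projection $\Pi_a$ of a fixed eigenvalue, are contour integrals of the resolvent. The contours can be chosen locally independent of $a$, so both operators are entire in $a$. Write $\Pi=\Pi_0$. For real $a$,
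\begin{equation}\label{eq:inter}
(\e^{-tH}\psi)_a=\e^{-tH_a}\psi_a,\qquad(\Pi\psi)_a=\Pi_a\psi_a .
\end{equation}
If $\psi\in\cA$, the right sides are entire. Hence $\e^{-tH}\psi$ and $\Pi\psi$ belong to $\cA$, and \eqref{eq:inter} holds for all $a\in\C^N$. Since $\Pi$ has finite rank and $\cA$ is dense, the range of $\Pi$ equals $\Pi\cA\subset\cA$.

Let $u(t,z)$ be the right side of \eqref{eq:rep}. By \eqref{eq:inter} and the mean value property, $u$ is smooth for $t>0$, is entire in $z$, and tends to $g$ locally uniformly as $t\downarrow0$. It solves $\partial_tu=Lu$ on $\R^N$, and hence on $\C^N$. By It\^o's formula, $u(t-s,Z_s)$ is a continuous local martingale for $0\le s\le t$. By \eqref{eq:growth}, $|u|^{9/8}\le C_{t,\psi}W$ on $[0,t]\times\cT$. So \eqref{eq:lyap} shows that this local martingale is uniformly integrable, and \eqref{eq:rep} follows.
\end{proof}

That a bound on the process excludes growing modes was pointed out in \cite{SSS}. Strict convexity gives more.

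\begin{lem}\label{lem:spec}
The only eigenvalue of $H$ with $\Re\omega\le0$ is $\omega=0$, and it is algebraically simple. Moreover $\cZ\ne0$, and the Riesz projection at $0$ is
\[
\Pi\psi=\cZ^{-1}\Bigl(\int_{\R^N}\e^{-S/2}\psi\,\di x\Bigr)\e^{-S/2}.
\]
\end{lem}

\begin{proof}
Let $\nu$ be an equilibrium on $\cT$, and start the process from $\nu$. Suppose that $H\psi=\omega\psi$ with $\psi\neq0$ and $\Re\omega\le0$. Put $g=\e^{S/2}\psi$, which is $\nu$-integrable by \eqref{eq:growth}. By \eqref{eq:rep}, $M_t=\e^{\omega t}g(Z_t)$ is a martingale.

The function $\Phi(w)=\sqrt{1+|w|^2}$ is strictly convex on $\C$. Since $|\e^{\omega t}|\le1$, stationarity gives $\E\Phi(M_t)\le\E\Phi(M_0)$. So equality holds in the conditional Jensen inequality, and $M_t=M_0$ almost surely.

Take $z_0$ in the support of $\nu$, and a point $y_1$ reachable from $\Im z_0$ in some time $t>0$. By Lemma \ref{lem:support}, for every $z_1\in\R^N+\im y_1$ the pair $(z_0,z_1)$ lies in the support of the law of $(Z_0,Z_t)$. Hence $g(z_1)=\e^{-\omega t}g(z_0)$. The entire function $g$ is thus constant on $\R^N+\im y_1$, and so it is constant. This shows that $\psi$ is a multiple of $\psi^0=\e^{-S/2}$ and that $\omega=0$.

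If $H\psi=\psi^0$, then $\e^{-tH}\psi=\psi-t\psi^0$, and \eqref{eq:rep} gives $\E_zg(Z_t)=g(z)-t$ for $g=\e^{S/2}\psi$. Integrating against $\nu$ gives a contradiction. So $\Pi$ has rank one.

Finally, the non-zero functional $\psi\mapsto\int\psi^0\psi\,\di x$ vanishes on the range of $H$, by integration by parts. That range contains $\ker\Pi$. So the functional does not vanish at $\psi^0$, which says that $\cZ\neq0$, and the formula for $\Pi$ follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
By \eqref{eq:sector} and the compactness of the resolvent, each left half plane contains only finitely many eigenvalues. Choose $\gamma>0$ smaller than the real part of every non-zero eigenvalue, and let $\Pi_a$ be the Riesz projection of $H_a$ at $0$. Integrate $\e^{-t\omega}(\omega-H_a)^{-1}$ over the boundary of the region
\[
\{\Re\omega\ge\gamma,\ |\Im\omega|\le\Re\omega+C_r+1\}.
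\]
For $|a|\le r$ the resolvent is uniformly bounded there: on the rays by \eqref{eq:sector}, and on the vertical segment by continuity. We get $\|\e^{-tH_a}(1-\Pi_a)\|\le C_r'\e^{-\gamma t}$ for $t\ge1$, and the same bound is clear for $t\le1$.

Apply this to $\psi=f\e^{-S/2}$, for which $\Pi\psi=\av f\e^{-S/2}$. By \eqref{eq:growth}, \eqref{eq:rep} and \eqref{eq:inter},
\begin{equation}\label{eq:conv}
|\E_zf(Z_t)-\av f|\le C_f\,\e^{-\gamma t}\e^{2Q(\Re z)/3},\qquad z\in\cT .
\end{equation}
Integrating against an equilibrium on $\cT$ and letting $t\to\infty$, we see that \emph{every equilibrium carried by $\cT$ is exact}.

Let $F=f-\av f$. The Markov property, \eqref{eq:conv} and \eqref{eq:lyap} give
\[
|\E_z\overline{F(Z_s)}F(Z_t)|\le C_{f,z}\,\e^{-\gamma(t-s)},\qquad s\le t .
\]
Hence the time average of $F$ over $[0,t]$ has second moment $O(1/t)$, and it tends to zero almost surely along the times $t=k^2$. The second moment of $k^{-2}\int_{k^2}^{(k+1)^2}|F(Z_s)|\,\di s$ is $O(k^{-2})$, which takes care of the remaining times.
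\end{proof}

\subsection{Excursions outside the tube}

We no longer assume that $K\neq\emptyset$. Let $E(j,T,r)$ be the event that there are times $0\le t_1<t_2\le T$, before explosion, with
\[
\Bigl|\int_{t_1}^{t_2}q_j(Z_t)^p\,\di t\Bigr|>r\qquad\text{and}\qquad\int_{t_1}^{t_2}|\nabla S(Z_t)|^{2p/(p+1)}\,\di t>r .
\]

\begin{lem}\label{lem:exc}
If $z_0\notin\cT$, then there are a site $j$, a closed ball $D$ centered at $z_0$, and $T,c_0>0$ such that
\[
\Prob_z\bigl(E(j,T,r)\bigr)\ge c_0/r\qquad\text{for all }z\in D,\ r\ge1 .
\]
\end{lem}

\begin{proof}
Let $j$ be the site given by Lemma \ref{lem:run} for $y=\Im z_0$. Write $\alpha=\alpha_j$ and $z'=(z_k)_{k\ne j}$. Put
\[
w_0(a)=(1+a\e^{-\im\alpha})^{-p}=1-pa\e^{-\im\alpha}+O(a^2),\qquad a\in\R .
\]
Fix a small $a_0>0$ such that $|w_0(a)-1|\le\frac1{10}$ for $|a|\le a_0$ and $\pm\Im w_0(\pm a_0)>0$. Below, $\eps>0$ is sufficiently small in terms of $S$ and $a_0$. The constants $C$, and those implied in $O(\eps)$, do not depend on $\eps$ or on the number $R$ that we now choose.

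By Lemma \ref{lem:run} there is a point $z_*$, with $\Im z_*$ reachable from $\Im z_0$ in positive time, such that
\[
z_{*,j}=R\e^{\im\alpha}v,\qquad v\in\R^n,\quad|v|=1,\qquad R\ge\eps^{-3},\qquad|z_*'|\le\eps R/8 .
\]
By Lemma \ref{lem:support} and the Markov property, it suffices to prove the bound with $T=1$ for all $z$ with $|z-z_*|\le1$.

\smallskip
\emph{Step 1: a family of driving paths.} Let $\hat v\in\R^N$ equal $v$ at the site $j$ and zero elsewhere. Let $h(t)=R\hat v\min(t/t_0,1)$, where $t_0\in(0,\frac12)$. Fix a continuous real path $b$ on $[0,1]$ with $b(0)=0$ and $\sup|b|\le1$. For $|a|\le a_0$, let $Z$ solve \eqref{eq:CL} with driving path $b+ah$, and put $\widetilde Z=Z-b$.

If $t_0$ is small enough, depending only on $S$ and $R$, then $|\widetilde Z_{t_0}-z_*-aR\hat v|\le2$, and $a\mapsto\widetilde Z_{t_0}$ has Lipschitz constant at most $2R$. For $t\ge t_0$ we have $\frac{\di}{\di t}\widetilde Z=-\nabla S(\widetilde Z+b)$.

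\smallskip
\emph{Step 2: coordinates at infinity.} Put $\tau=p|\lambda_j|R^p(t-t_0)$. The range $0\le\tau\le3$ corresponds to times $t\le1$. We write
\[
\widetilde Z_j=\e^{\im\alpha}\rho\,(v+\eta_1),\qquad\rho=Rw^{-1/p},\qquad\widetilde Z'=R\eta_2,\qquad\eta=(\eta_1,\eta_2).
\]
There is one variable too many, and we use this freedom to prescribe $w(0)=w_0(a)$ and the first of the equations
\begin{equation}\label{eq:weta}
\frac{\di w}{\di\tau}=-\bigl((v+\eta_1)\cdot(v+\eta_1)\bigr)^{p/2},\qquad\frac{\di\eta}{\di\tau}=G(\tau,w,\eta).
\end{equation}
Since $\lambda_j\e^{\im p\alpha}=-|\lambda_j|$, the first equation accounts exactly for the leading term of $-\nabla_jS$ evaluated at $\widetilde Z$. The second equation contains all the remaining terms. By Step 1, $|\eta(0)|\le\eps/4$, and $(w(0),\eta(0))$ is Lipschitz in $a$ with constant $C$.

The function $G$ is continuous in $\tau$, and is holomorphic in $(w,\eta)$ on
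\[
\Omega=\{\Re w>0,\ |w|<4,\ |\eta|<2\eps\}.
\]
On $\Omega$ we have $|\rho|\ge R/2$. By \eqref{eq:grad} and the bounds on the degrees, the remainder in $\nabla_jS$ is $O(|\rho|^p)$. For $k\ne j$, $\nabla_kS=O((\eps R)^{p+1}+|\rho|^{p-1})$. The first is divided by $\rho R^p$ and the second by $R^{p+1}$, up to constant factors. Since $R^{-1}\le\eps^3$ and $p\ge2$, we obtain
\begin{equation}\label{eq:G}
|G|\le C\eps^3|w|^{-1+1/p},\qquad\frac{\di w}{\di\tau}=-1+O(\eps)\qquad\text{on }\Omega .
\end{equation}
On $\Omega'=\{|\arg w|\le\pi/3,\ 0<|w|\le3,\ |\eta|\le\eps\}$, Cauchy's estimates give
\begin{equation}\label{eq:dG}
|\partial_wG|\le C|w|^{-2+1/p},\qquad|\partial_\eta G|\le C|w|^{-1+1/p}.
\end{equation}

As long as $w\ne0$ and $|\arg w|\le\pi/3$, the solution stays in $\Omega'$. Indeed, $\Re w$ starts in $[0.9,1.1]$ and decreases at a rate between $\frac12$ and $\frac32$. So $\tau<3$ and $|w|\le2\Re w<3$. By \eqref{eq:G}, the total change in $\eta$ is at most
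\[
C\eps^3\int_0^{1.1}s^{-1+1/p}\,\di s<\eps/2 .
\]
The total change in $\Im w$ is $O(\eps)$.

\smallskip
\emph{Step 3: one member of the family explodes.} We use a shooting argument of Wa\.zewski type. Each solution starts in the sector $|\arg w|<\pi/4$, and the flow crosses both boundary rays transversally outward. So the sets of $a$ for which $w$ leaves through the upper ray and through the lower ray are disjoint and relatively open in $[-a_0,a_0]$.

For $a=\pm a_0$ and small $\eps$, the quantity $\pm\Im w$ stays bounded below by a positive constant. Hence both sets are non-empty, and some $a_*$ belongs to neither. The corresponding solution $(w_*,\eta_*)$ stays in the sector, and $w_*\to0$ at a time $\tau_*\in[\frac12,3]$. With $s=\tau_*-\tau$, we have $w_*=s(1+O(\eps))$.

\smallskip
\emph{Step 4: nearby members come close to exploding.} Let $\delta=|a-a_*|>0$ and
\[
\Theta=|w-w_*|+s^{1-1/(2p)}|\eta-\eta_*| .
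\]
As long as $|w-w_*|\le\eps s$, the segment between the two solutions lies in $\Omega'$, and $|w|$ is comparable to $s$ on it. The weight $s^{1-1/(2p)}$ decreases with $\tau$. So \eqref{eq:weta} and \eqref{eq:dG} give, for the upper right derivative,
\[
\frac{\di\Theta}{\di\tau}\le C|\eta-\eta_*|+Cs^{1-1/(2p)}\bigl(s^{-2+1/p}|w-w_*|+s^{-1+1/p}|\eta-\eta_*|\bigr)\le Cs^{-1+1/(2p)}\Theta .
\]
The last coefficient is integrable, so $\Theta\le C_1\delta$ for a constant $C_1$. Put $s_\delta=2C_1\delta/\eps$ and assume $s_\delta\le\frac14$. By continuity, $|w-w_*|\le\eps s$ then holds throughout $s_\delta\le s\le\tau_*$.

On that interval $Z_j=\e^{\im\alpha}Rs^{-1/p}(v+O(\eps))$ and $|Z'|\le C\eps R$. Consequently
\[
q_j^p=\e^{2\im p\alpha}R^{2p}s^{-2}(1+O(\eps)),\qquad|\nabla S|^{2p/(p+1)}\ge cR^{2p}s^{-2}.
\]
The time integrals of both quantities over the interval therefore have modulus at least $c_1/\delta$. Here and below, $c_1,c_2,c_3>0$ may depend on $\eps$, $R$ and $t_0$, but not on $z$, $b$ or $r$. We conclude that for every $r\ge1$,
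\begin{equation}\label{eq:meas}
\operatorname{Leb}\{a\in[-a_0,a_0]:b+ah\in E(j,1,r)\}\ge c_2/r,
\end{equation}
where the event is regarded as a set of driving paths.

\smallskip
\emph{Step 5: averaging.} Write $E=E(j,1,r)$. By the Cameron--Martin formula, for each $a$,
\[
\Prob(B\in E)=\E\Bigl[\mathbf 1_E(B+ah)\exp\Bigl(-\frac{aR\,\hat v\cdot B_{t_0}}{2t_0}-\frac{a^2R^2}{4t_0}\Bigr)\Bigr].
\]
The event $\{\sup_{[0,1]}|B|\le1\}$ has positive probability, and on it the exponential is at least $c_3$ for $|a|\le a_0$. Restrict to this event, average over $a\in[-a_0,a_0]$, and use Fubini's theorem and \eqref{eq:meas}. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main}(b) and \ref{thm:drift}]
Suppose that the support of an equilibrium $\nu$ contains a point $z_0\notin\cT$. By stationarity and Lemma \ref{lem:exc},
\[
T\int|q_j|^p\,\di\nu=\E_\nu\int_0^T|q_j(Z_t)|^p\,\di t\ge\nu(D)\int_1^\infty\frac{c_0}r\,\di r=\infty .
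\]
In the same way $\int|\nabla S|^{2p/(p+1)}\di\nu=\infty$. This proves the first assertion of Theorem \ref{thm:main}(b), and the implication (2)$\Rightarrow$(4) of Theorem \ref{thm:drift}.

We showed (4)$\Rightarrow$(1) after \eqref{eq:conv}. The implication (4)$\Rightarrow$(3) follows from Lemma \ref{lem:tube}, because $\e^{|\nabla S|}\le CW$ on $\cT$. The implications (1)$\Rightarrow$(2) and (3)$\Rightarrow$(2) are immediate.

For the almost sure statement, let $K=\emptyset$. Cover $\C^N$ by the interiors of countably many of the balls given by Lemma \ref{lem:exc}. A path for which the first two alternatives fail spends a set of times of positive upper density in one of these balls. Fix such a ball $D$, with its $j$, $T$ and $c_0$. Let $\sigma_1$ be the first time in $D$, and let $\sigma_{k+1}$ be the first time in $D$ at or after $\sigma_k+T$.

The intervals $[\sigma_k,\sigma_k+T]$ cover all the times spent in $D$. Positive upper density therefore forces $\sum_k(1+\sigma_k)^{-1}=\infty$, since otherwise $k/\sigma_k\to0$. Let $M\geq1$ be an integer. By the strong Markov property, the path after time $\sigma_k<\infty$ lies in $E(j,T,M(1+\sigma_k))$ with conditional probability at least $c_0/(M(1+\sigma_k))$. This event is determined by time $\sigma_{k+1}$. By L\'evy's conditional Borel--Cantelli lemma it occurs for infinitely many $k$, almost surely on the set where the series diverges. There $\limsup_{t\to\infty}|t^{-1}\int_0^tq_j(Z_s)^p\,\di s|\ge M/2$, and $M$ was arbitrary.
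\end{proof}

\subsection{Ferromagnets and the Bose gas}

For the action \eqref{eq:ferro}, the control system is
\begin{equation}\label{eq:coop}
\dot y_j=-\Im P'(\xi_j+\im y_j)+\sum_kJ_{jk}(y_k-y_j).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:ferro}]
Suppose that $K\ne\emptyset$, and let $y_+=\max_{y\in K}\min_jy_j$. If $\Im P'(x+\im y_+)<0$ for some $x$, start at a maximizer and take $\xi_j=x$ for all $j$. By \eqref{eq:coop}, every coordinate equal to $y_+$ then has positive derivative, which contradicts the invariance of $K$. In the same way $y_-=\min_{y\in K}\max_jy_j$ satisfies the other inequality in \eqref{eq:strip}.

Conversely, assume \eqref{eq:strip}. The coefficient of $x^{p+1}$ in $\Im P'(x+\im y)$ must vanish. The coefficient of $x^p$ is a strictly increasing function of $y$, so $y_-\le y_+$. On each face of the box $[y_-,y_+]^\Lambda$, the field \eqref{eq:coop} points weakly inward. The field is locally Lipschitz in $y$, so the box is invariant and is contained in $K$.

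For the quantitative part, put
\[
y_0=\frac{y_++y_-}2,\qquad\kappa=\frac\pi{y_+-y_-},\qquad\vartheta=\kappa(y-y_0).
\]
The function $\varphi(x,y)=\Im P'(x+\im y)-\gamma_0(y-y_0)$ is a harmonic polynomial, with $\varphi(\cdot,y_-)\le0\le\varphi(\cdot,y_+)$. In the strip $|\vartheta|<\pi/2$, the Poisson formula reads
\[
\frac{\varphi(x,y)}{\cos\vartheta}=\frac\kappa{2\pi}\int_\R\Bigl[\frac{\varphi(s,y_+)}{\cosh\kappa(x-s)-\sin\vartheta}+\frac{\varphi(s,y_-)}{\cosh\kappa(x-s)+\sin\vartheta}\Bigr]\di s .
\]
The right side is non-decreasing in $y$. Differentiating, and using $\partial_y\Im P'=\Re P''$, we find
\begin{equation}\label{eq:pick}
\Re P''+\kappa\tan\vartheta\,\Im P'\ \ge\ \gamma_0(1+\vartheta\tan\vartheta)\ \ge\ \gamma_0 .
\end{equation}

We use this to show that the flow contracts the hyperbolic metric of the strip, as in the Schwarz--Pick lemma. The field \eqref{eq:coop} now points strictly inward, so a solution with imaginary part in the open box keeps this property. Let $u$ be the derivative of $Z_t$ with respect to the starting point in a fixed direction. It satisfies
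\[
\dot u_j=-P''(Z_j)u_j+\sum_kJ_{jk}(u_k-u_j).
\]
Put $\vartheta_j=\kappa(Y_j-y_0)$ and $m_j=|u_j|/\cos\vartheta_j$. By \eqref{eq:coop} and \eqref{eq:pick},
\[
\frac{\di}{\di t}\log m_j\le-\gamma_0+\sum_kJ_{jk}\Bigl(\frac{|u_k|}{|u_j|}-1+(\vartheta_k-\vartheta_j)\tan\vartheta_j\Bigr).
\]
At a site where $m_j$ is maximal, the concavity of the cosine gives
\[
\frac{|u_k|}{|u_j|}\le\frac{\cos\vartheta_k}{\cos\vartheta_j}\le1-(\vartheta_k-\vartheta_j)\tan\vartheta_j .
\]
So the sum is non-positive, and $\max_jm_j$ decays at rate at least $\gamma_0$. We have $m_j\ge|u_j|$, with equality when $\vartheta_j=0$. Integrating along the segment from $z$ to $z'$ gives \eqref{eq:contract}.

Finally, let $H\psi=\omega\psi$ with $\omega\ne0$. The entire function $g=\e^{S/2}\psi$ is not constant, so there are $z,z'$ as in the theorem with $g(z)\ne g(z')$. By \eqref{eq:contract} and \eqref{eq:growth},
\[
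|g(Z_t)-g(Z_t')|\le C'\e^{-\gamma_0t}W(Z_t),
\]
with $C'$ independent of $t$ and of the noise. Take expectations and use \eqref{eq:rep} and \eqref{eq:lyap}. This gives $|\e^{-\omega t}|\,|g(z)-g(z')|=O(\e^{-\gamma_0t})$, so $\Re\omega\ge\gamma_0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
(i) We have seen that $\lambda$ must be real. Then
\[
\Im P'(x+\im y)=y\Re\sigma+x\Im\sigma+3\lambda x^2y-\lambda y^3,
\]
which is odd in $(x,y)$. If $\sigma$ is real, \eqref{eq:strip} holds with $y_\pm=0$. Otherwise it requires $y_+>0$. For $y>0$,
\[
\min_x\frac{\Im P'(x+\im y)}y=\Re\sigma-\frac{(\Im\sigma)^2}{12\lambda y^2}-\lambda y^2 .
\]
The supremum of the right side is $\Re\sigma-|\Im\sigma|/\sqrt3$, and it is attained when $\Im\sigma\ne0$. Taking $y_-=-y_+$ in Theorem \ref{thm:ferro} gives all the assertions. (When the stated eigenvalue bound is not positive, it follows from Lemma \ref{lem:spec}.)

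(ii) Here $\Im P'(x+\im y)=m^2y+3\lambda x^2y-\lambda y^3+h$. So \eqref{eq:strip} requires $\pm y_\pm\ge0$, and the extreme case is $x=0$. It can be satisfied exactly when
\[
|h|\le\max_{y\ge0}\,(m^2y-\lambda y^3)=\frac{2m^3}{\sqrt{27\lambda}} .
\]

(iii) Suppose that $\Im\partial_\ell\partial_{\ell'}I\ne0$, where $\ell$ and $\ell'$ are coordinates at different sites. For fixed $y$ and for $x$ on the $\ell'$-th axis, $\Im\partial_\ell S(x+\im y)$ is a non-constant affine function. This is incompatible with \eqref{eq:edge}, so $K=\emptyset$.
\end{proof}

\end{document}
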